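\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{quest}{Question}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Tight Bound\\
for Deciding Convergence of Consensus Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that no matrix of a given set increases a certain polyhedral seminorm.
Chevalier, Hendrickx and Jungers proved that if some infinite product of these
matrices fails to contract the seminorm, then so does a periodic product whose
period is at most the width of the lattice of pairs of opposite faces of the unit
ball.

We give a direct proof in two paragraphs: pull a supporting hyperplane back along
the product, and keep the maximal faces among those that recur. The proof needs no
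lemma on images of faces, no limit argument and no product of minimal period.

We also give self-contained proofs of the tightness of the bound, of its value for
stochastic matrices, and of its tightness for those matrices.
\end{abstract}

\section{Introduction}

A switching linear system is stable when all infinite products of its transition
matrices tend to zero. No algorithm is known that tests this in general
\cite{Jungers}. It is therefore useful to identify classes of systems in which any
instability already shows in a \emph{periodic} product of bounded period, and to
find the best bound on that period.

Consensus systems raise the same question. Their transition matrices are
stochastic, and the goal is that all products approach matrices with equal rows.
An averaging step cannot widen the gap between the largest and the smallest entry
of the state. This gap is a polyhedral seminorm, so the two questions can be
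treated together.

For polyhedral norms, the reduction to periodic products is due to Gurvits
\cite{Gurvits} and to Lagarias and Wang \cite{LW}, who bound the period by the
number of pairs of opposite faces of the unit ball. For stochastic matrices of
order $n$, the bound $\frac12(3^n-2^{n+1}+1)$ goes back to Paz \cite{Paz}; see also
\cite{BO,CHJ15}. Chevalier, Hendrickx and Jungers \cite{CHJ} found the optimal
bound for every polyhedral seminorm: it is the size of a largest \emph{antichain}
of pairs of opposite faces.

Their proof, the only one we know of, follows faces forward in time. The image of a
face need not be a face, so it relies on a lemma of \cite{LW}: the relative interior
of a face is mapped into the relative interior of a single face. It takes a point
whose whole trajectory stays on the boundary of the ball, and derives a periodic
product from it. It then selects a product of minimal period and shows by
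contradiction, in two cases, that the closures of the open faces it visits form an
antichain.

\subsection*{Our Contribution}

We prove the same theorem (Theorem~\ref{main}) with two changes. First, we go
backward in time. The \emph{preimage} of a face in the ball is a face or is empty,
simply because $b^\top(Ax)=(A^\top b)^\top x$. This identity replaces the lemma of
\cite{LW} and all use of open faces, and a finite piece of trajectory is enough.
Second, we do not prove that any sequence of faces is an antichain. We keep its
maximal members, which form an antichain by definition.

The other results of \cite{CHJ} are then reproved, so that nothing below depends on
that paper. In particular, the extremal stochastic matrices, which are constructed
separately in \cite{CHJ}, are obtained here from the general example by adding one
term.

Several ideas are borrowed. The pigeonhole principle is applied to faces in
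\cite{LW,CHJ15,CHJ}. Passing to transposes is a standard device; for stochastic
matrices it amounts to following the successors of two disjoint sets of states, as
in the classical theory of Markov chains \cite{Paz,Seneta}. Keeping only the maximal
members of a family of sets is the principle of the antichain algorithms of
automata theory \cite{DDHR}. The rank one matrices of Theorem~\ref{tight} and the
neighbor counts of Theorem~\ref{sperner} come from \cite{CHJ}, and we combine these
counts with Lubell's chain method \cite{Lubell}.

\section{Problem Setting}

Let $\|\cdot\|$ be a seminorm on $\R^n$ whose unit ball $\B=\{x:\|x\|\le1\}$ is a
polyhedron, possibly unbounded. The interior of $\B$ is $\{x:\|x\|<1\}$. Let
$\Sigma$ be a set of real $n\times n$ matrices, finite or not, for which the
seminorm is \emph{nonincreasing}: $A\B\subseteq\B$ for all $A\in\Sigma$. Products
have their factors in $\Sigma$, with repetitions allowed.

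A finite product $M$ \emph{contracts} if $\|Mx\|<1$ for all $x\in\B$. Any product
that contains a contracting block of consecutive factors is itself contracting. A
left-infinite product $\cdots A_{\sigma(2)}A_{\sigma(1)}$ \emph{contracts} if one of
its partial products $A_{\sigma(t)}\cdots A_{\sigma(1)}$ does, and it is
\emph{periodic} if $\sigma$ is. Every product contracts the zero seminorm, so we
exclude that seminorm.

\begin{quest}[\cite{CHJ}]\label{q}
Given $\|\cdot\|$, how long a period must be allowed so that every such $\Sigma$
with a noncontracting infinite product has a noncontracting periodic one?
\end{quest}

\section{The General Case}

A \emph{proper face} of $\B$ is a set $G=\{x\in\B:b^\top x=c\}$, different from
$\varnothing$ and $\B$, where $b^\top x\le c$ holds throughout $\B$. We use two
textbook facts \cite[Chapter~8]{Schrijver}: $\B$ has finitely many proper faces, and
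their union is its boundary $\{x:\|x\|=1\}$.

\begin{defi}[Double-Faces and Width \cite{CHJ}]
A \emph{double-face} is a set $G\cup-G$, where $G$ is a proper face of $\B$. An
\emph{antichain} is a family of double-faces none of which contains another. We
write $N$ for the number of double-faces, and $p^*=W(\B)$ for the largest size of an
antichain.
\end{defi}

The \emph{lattice of double-faces} of \cite{CHJ} also contains $\varnothing$ and
$\B$. These are comparable to every element, so they do not affect the width.

It is convenient to rewrite the definition with the notation
\[
\B^\circ=\{b:|b^\top x|\le1\text{ for all }x\in\B\},\qquad
F(b)=\{x\in\B:|b^\top x|=1\}.
\]
\emph{The double-faces are exactly the nonempty sets $F(b)$ with $b\in\B^\circ$.}
Indeed, for a proper face $G$ as above, $\B=-\B$ gives $|b^\top x|\le c$ on $\B$.
Then $c>0$ since $G\ne\B$, and $G\cup-G=F(b/c)$. Conversely, a nonempty $F(b)$
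equals $G\cup-G$ for the face $G=\{x\in\B:b^\top x=1\}$, which is proper because it
is nonempty and misses $0$.

The next theorem contains \cite[Theorem~1]{CHJ}.

\begin{thm}\label{main}
Suppose that some left-infinite product, or merely some product of length $N$, does
not contract. Then there are a double-face $F$ and a product $P$ of length $p$,
$1\le p\le p^*$, such that $PF\subseteq F$. In particular, the periodic product
$\cdots PPP$ does not contract.
\end{thm}

\begin{proof}
By hypothesis there are $A_1,\dots,A_N\in\Sigma$ and a trajectory $x_t=A_tx_{t-1}$
in $\B$ with $\|x_N\|=1$. Choose $b_N\in\B^\circ$ with $x_N\in F(b_N)$, and set
$b_{t-1}=A_t^\top b_t$ for $t=N,\dots,1$. Since $b_{t-1}^\top x=b_t^\top A_tx$ and
$A_t\B\subseteq\B$, we obtain at each step
\[
b_{t-1}\in\B^\circ,\qquad x_{t-1}\in F(b_{t-1}),\qquad
A_tF(b_{t-1})\subseteq F(b_t).
\]
So the $N+1$ sets $F(b_t)$ are double-faces, and $F(b_r)=F(b_s)$ for some $r<s$.

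Each member of the family $\{F(b_r),\dots,F(b_{s-1})\}$ is thus mapped by a matrix
of $\Sigma$ into a member of the family, and hence into one that is maximal for
inclusion. The maximal members form an antichain, so there are at most $p^*$ of
them. Moving in this way from one maximal member to another, we visit some $F$ twice
within $p^*$ steps. The product $P$ of the matrices used between the two visits
satisfies $PF\subseteq F$. As $F$ lies in the boundary of $\B$, no power of $P$
contracts.
\end{proof}

To complete the answer to Question~\ref{q}, we show that $p^*$ cannot be lowered.
The matrices are those of \cite[Theorem~2]{CHJ}, with an average in place of a point
of an open face.

\begin{thm}\label{tight}
There is a finite set $\Sigma$, for which $\|\cdot\|$ is nonincreasing, that has a
noncontracting product of period $p^*$ and none of smaller period.
\end{thm}

\begin{proof}
Let $F(b_1),\dots,F(b_{p^*})$ be an antichain, with indices taken modulo $p^*$. For
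all $i,j$, choose $x_{ij}\in F(b_i)$, lying outside $F(b_j)$ if $j\ne i$, and choose
its sign so that $b_i^\top x_{ij}=1$. The average $v_i$ of
$x_{i1},\dots,x_{ip^*}$ lies in $\B$ and satisfies
\begin{equation}\label{pairs}
b_i^\top v_i=1,\qquad \|v_i\|=1,\qquad |b_j^\top v_i|<1\quad(j\ne i).
\end{equation}
Let $\Sigma$ consist of the matrices $A_i=v_{i+1}b_i^\top$. For $x\in\B$,
\[
\|A_ix\|=|b_i^\top x|\le1,\qquad \|A_jA_ix\|\le|b_j^\top v_{i+1}|.
\]
So the seminorm is nonincreasing, and $A_jA_i$ contracts unless $j=i+1$. In a
noncontracting product the index must therefore advance by one at every step, and
any period is a multiple of $p^*$. Finally $A_iv_i=v_{i+1}$, so
$A_{p^*}\cdots A_1$ fixes $v_1$ and none of its powers contracts.
\end{proof}

\section{Stochastic Matrices}

Let $n\ge2$. A stochastic matrix (nonnegative, with unit row sums) does not increase
the seminorm $\|x\|_\PP=\frac12(\max_kx_k-\min_kx_k)$. The unit ball and its polar
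are
\[
\PP=[-1,1]^n+\R\one,\qquad
\PP^\circ=\Big\{b:\ b^\top\one=0,\ \sum_k|b_k|\le1\Big\}.
\]
Let $b\in\PP^\circ$, and put $S=\{k:b_k>0\}$ and $T=\{k:b_k<0\}$. A point
$y\in[-1,1]^n$ satisfies $|b^\top y|=1$ exactly when $\sum_k|b_k|=1$ and $y$ or $-y$
equals $1$ on $S$ and $-1$ on $T$. Hence the double-faces of $\PP$ are the sets
\[
F_{S,T}=\{x\in\PP:\ |x_k-x_l|=2\text{ for all }k\in S,\ l\in T\},
\]
where $\{S,T\}$ is an unordered \emph{pair} of disjoint nonempty subsets of
$\{1,\dots,n\}$. We have $F_{S,T}\subseteq F_{S',T'}$ if and only if, up to
exchanging $S'$ and $T'$, $S'\subseteq S$ and $T'\subseteq T$. For the ``only if''
part, test the vector equal to $1$ on $S$, to $-1$ on $T$ and to $0$ elsewhere.

Call $m=|S|+|T|$ the \emph{size} of the pair. There are $\binom nm(2^{m-1}-1)$ pairs
of size $m$. They correspond to the double-faces of dimension $n-m+1$, which form an
antichain.

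\begin{thm}[{\cite[Theorem~3]{CHJ}}]\label{sperner}
The double-faces of dimension $\lfloor n/3\rfloor+1$ form a largest antichain of
$\PP$. Consequently
\begin{equation}\label{value}
p^*=W(\PP)=\binom{n}{\lfloor n/3\rfloor}\big(2^{\,n-\lfloor n/3\rfloor-1}-1\big).
\end{equation}
\end{thm}

\begin{proof}
Let $r=n-\lfloor n/3\rfloor$, so that $2n\le3r\le2n+2$, and let $L$ be the number of
pairs of size $r$. This is the right-hand side of \eqref{value}. A pair of size $m$
has $2(n-m)$ \emph{extensions}, obtained by adding an index to $S$ or to $T$. If
$m\ge3$, it has $m-1$ or $m$ \emph{restrictions}, obtained by deleting an index,
because at most one of $S,T$ is a singleton.

Draw a pair of size $r$ uniformly. From it, go up to size $n$ by uniformly chosen
extensions, and down to size $2$ by uniformly chosen restrictions. We claim that this
random chain contains any given pair with probability at least $1/L$. This holds at
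size $r$. If it holds at size $m$ with $r\le m<n$, then a pair of size $m+1$ is
reached with probability at least
\[
\frac{m}{2(n-m)}\cdot\frac1L\ \ge\ \frac1L,\qquad\text{since }3m\ge2n.
\]
If it holds at size $m$ with $3\le m\le r$, then a pair of size $m-1$ is reached with
probability at least
\[
\frac{2(n-m+1)}{m}\cdot\frac1L\ \ge\ \frac1L,\qquad\text{since }3m\le2n+2.
\]
The claim follows by induction. A chain meets an antichain $X$ at most once, so
$|X|/L\le1$.
\end{proof}

\subsection{The Finiteness Bound for Consensus}

From now on $p^*$ is given by \eqref{value}. We first recall the standard link
between contraction and convergence.

\begin{lem}\label{conv}
Let $\Sigma$ be a compact set of stochastic matrices.
\begin{itemize}
\item[(a)] If all products of some length $\ell$ contract, then every left-infinite
product converges to a rank one matrix.
\item[(b)] If $P$ is stochastic and $\|P^kx\|_\PP=1$ for some $x$ and all $k$, then
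$P^k$ does not converge to a rank one matrix.
\end{itemize}
\end{lem}

\begin{proof}
(a) By compactness, $\|My\|_\PP$ has a maximum $\lambda<1$ over all products $M$ of
length $\ell$ and all $y\in[-1,1]^n$. Since $M\one=\one$, it follows that
$\|Mx\|_\PP\le\lambda\|x\|_\PP$ for all $x$. Along any trajectory, the intervals
$[\min_kx_k,\max_kx_k]$ are nested, and their lengths thus tend to zero. So every
trajectory converges to a multiple of $\one$. Apply this to the columns of the
partial products.

(b) A rank one limit would be stochastic and so have equal rows. This would force
$\|P^kx\|_\PP\to0$.
\end{proof}

The next theorem is \cite[Theorem~4]{CHJ}, where $\Sigma$ is finite.

\begin{thm}\label{cons}
Let $\Sigma$ be a finite, or more generally compact, set of stochastic matrices. If
all periodic left-infinite products of period at most $p^*$ converge to rank one
matrices, then all left-infinite products do.
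\end{thm}

\begin{proof}
By Lemma~\ref{conv}(b), no product $P$ of length at most $p^*$ maps a double-face
into itself. By Theorem~\ref{main}, all products of length $N$ contract, and
Lemma~\ref{conv}(a) applies.
\end{proof}

The matrices of Theorem~\ref{tight} are not stochastic. They can be made so without
changing their effect on the seminorm, which gives \cite[Theorem~5]{CHJ}.

\begin{thm}\label{tightcons}
For every $n\ge2$ there is a finite set of stochastic matrices of order $n$ such
that the powers of every product of length less than $p^*$ converge to a rank one
matrix, while the powers of some product of length $p^*$ do not.
\end{thm}

\begin{proof}
Take $b_i$, $v_i$ and $A_i=v_{i+1}b_i^\top$ from the proof of Theorem~\ref{tight},
with $\B=\PP$. Adding a multiple of $\one$ to $v_i$ preserves \eqref{pairs}, so we
may assume that $v_i\in[-1,1]^n$. Let $|b_i|$ be the entrywise absolute value of
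$b_i$, and set
\[
\tilde A_i=v_{i+1}b_i^\top+\one\,|b_i|^\top .
\]
This matrix is nonnegative because $v_{i+1}\in[-1,1]^n$. Its rows sum to one because
$b_i^\top\one=0$ and $|b_i|^\top\one=1$. Both $A_i$ and $\tilde A_i$ map $\R\one$
into itself, and they induce the same map on $\R^n/\R\one$. Corresponding products
therefore satisfy $\|\tilde Mx\|_\PP=\|Mx\|_\PP$ for all $x$.

By Theorem~\ref{tight}, a product $Q$ of fewer than $p^*$ matrices $\tilde A_i$ has a
contracting power, and Lemma~\ref{conv}(a) applies to the set $\{Q\}$. On the other
hand, $P=\tilde A_{p^*}\cdots\tilde A_1$ satisfies $\|P^kv_1\|_\PP=1$ for all $k$,
and Lemma~\ref{conv}(b) applies.
\end{proof}

\section*{Conclusion}

The optimal period of Chevalier, Hendrickx and Jungers follows from two elementary
observations: faces pull back to faces, and a double-face that is mapped into a
member of a finite family is mapped into a maximal member. The argument is also
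constructive. From a single noncontracting product of length $N$, it builds a
noncontracting periodic product of period at most $p^*$ out of the same factors.

\end{document}
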